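\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dimH}{\dim_{\mathcal H}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\title{Active regions and the anomalous dissipation\\ of Onsager-critical Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheskidov and Shvydkoy attached to an Onsager-critical Euler flow an intermittency dimension $D$ and a set $A$ on which the energy flux accumulates. They left open whether $A$ and $D$ control the Duchon--Robert dissipation measure. Under their hypothesis we prove that this measure is carried by a set of space-time Hausdorff dimension at most $\max\{D+1,(2D+5)/3\}$, which lies in $A$ up to a set of codimension at least one. If the flow is H\"older continuous, or if one scaling exponent of order greater than three exceeds $1$, then $A$ carries the whole measure.
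\end{abstract}

\section{Introduction}

In the $\beta$-model of Frisch, Sulem and Nelkin \cite{FSN}, the eddies that take part in a turbulent cascade fill a smaller fraction of the domain at each generation, and converge to a set of dimension $D<3$. This set has two roles. Its dimension fixes the corrections to Kolmogorov's scaling laws, and it is the place where the energy is finally dissipated. The second role can be tested separately from the first. Meneveau and Sreenivasan \cite{MS}, for instance, find that the dissipation concentrates on a set of spatial dimension about $2.87$.

Cheskidov and Shvydkoy \cite{CS} built a rigorous version of the model. Let $u$ be a weak solution of the Euler equations on $\Omega=\T^3\times(0,T)$, and let $u_q$ be its Littlewood--Paley block at the frequency $\la_q=2^q=1/\ell_q$. With $\av{\cdot}$ denoting the average over $\Omega$, they define
\begin{equation}\label{defD}
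V_q=\frac{\av{|u_q|^2}^3}{\av{|u_q|^3}^2},\qquad
U_q=\frac{\av{|u_q|^3}}{\av{|u_q|^2}},\qquad
D=3-\liminf_{q\to\infty}\frac{\log_2(1/V_q)}{q}.
\end{equation}
The active region $A_q\subset\Omega$ consists, at each time, of the dyadic cubes near which the amplitude of $u_q$ exceeds $\sigma_qU_q$, where $\sigma_q\to0$ is a fixed subexponential sequence. The accumulation set is $A=\limsup_qA_q$. They prove that almost every time slice of $A$ has dimension at most $D$. Their main theorem states that in the Onsager-critical class
\begin{equation}\label{ons}
\sup_q\la_q\av{|u_q|^3}<\infty
\end{equation}
the energy flux accumulates on $A$: for every $p$, the flux densities $\pi_q$ tend to zero in $L^1$ outside $\bigcup_{j\ge p}A_j$.

The dissipation itself is described by the distribution $\cD_u$ of Duchon and Robert \cite{DR}, which is a finite measure under \eqref{ons}. Accumulation of the flux does not locate this measure, because the sets $\bigcup_{j\ge p}A_j$ may be dense. In \cite{CS} it is placed in a union of closed cluster sets of the $A_q$, with no bound on the dimension. Its relation to $A$ and to $D$ is left open there.

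Later work bounds the size of the dissipative set from below. Isett \cite{Isett} showed that $\cD_u$ is absolutely continuous if $u\in L^r_tB^{1/3}_{r,\infty}$ with $r>3$. De Rosa and Isett \cite{DI}, De Rosa, Drivas and Inversi \cite{DDI}, and De Rosa, Drivas, Inversi and Isett \cite{DDII} obtained lower bounds on its dimension. In particular, lower dimensional dissipation forces intermittency. The volumetric theory of \cite{CS2} extends the active regions to all moments, and describes the concentration of the velocity increments. Fractal concentration of the dissipation itself was established for a dyadic tree model by Bianchi and Morandin \cite{BM}. For the Euler equations we know of no published upper bound on the dimension of $\cD_u$ in terms of $D$.

In this paper we pass from the flux to the measure, keeping the hypothesis \eqref{ons} and the sets $A_q$ of \cite{CS}. Write the local root mean square velocity increment at scale $\ell_Q$ as $\ell_Q^{\alpha_Q}$, where $\alpha_Q$ depends on the point. Informally, our results are the following.
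\begin{itemize}
\item[-] Most points, in the sense of $|\cD_u|$, are active in a proportion at least $3\alpha_Q$ of the first $Q$ generations, up to a small error and a bounded shift of the generation (Theorem~\ref{t:main}).
\item[-] Consequently $|\cD_u|(\Omega\setminus A)=0$ if $u\in L^\infty_tC^\alpha_x$ for some $\alpha>0$, or if $\av{|u_q|^r}\lesssim\ell_q^{\zeta}$ for some $r>3$ and $\zeta>1$ (Corollary~\ref{c:A}).
\item[-] For every solution and every large $q$, most of the dissipation lies on coarse trajectories that visit an active region of a nearby generation within an arbitrarily small fraction of a turnover (Theorem~\ref{t:traj}).
\item[-] For every solution, $\cD_u$ is carried by a set $\Sigma$ with
\begin{equation}\label{dimintro}
\dimH\Sigma\le\max\Big\{D+1,\frac{2D+5}{3}\Big\},\qquad \dimH(\Sigma\setminus A)\le3,
\end{equation}
and almost every time slice of $\Sigma$ has dimension at most $D$ (Theorem~\ref{t:dim}).
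\end{itemize}
Thus, in the critical class, intermittency in the sense $D<3$ forces lower dimensional dissipation. For $D\ge2$ the bound $D+1$ is the space-time dimension predicted by the $\beta$-model.

The accumulation theorem of \cite{CS} holds for arbitrary fields, whereas our proofs use the equations. We renormalize the balance of the subgrid energy, in the manner of DiPerna and Lions \cite{DL}. This shows that the dissipation avoids points where the subgrid energy is much smaller than its average over a larger neighborhood. A blow-up argument shows that near a point which is inactive for many consecutive generations, a fixed share of the energy sits at much higher frequencies. Together these facts prevent the velocity increments at dissipation points from decaying across inactive generations.

We do not construct solutions. In particular, we prove neither that \eqref{dimintro} is attained nor that the exceptional set $\Sigma\setminus A$ is needed. Section~\ref{s:rem} explains why we expect both.

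\section{Energy budget of a single scale}

\subsection{Setting and active regions}

We work on the unit torus. Points of $\Omega$ are written $z=(x,t)$, the time slices of a set $E\subset\Omega$ are $E(t)$, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$. Convolutions are taken in space, over $\R^3$. As in \cite{CS}, $u$ is the sum of its spatial mean and the blocks $u_q=h_q*u$, $q\ge0$. Here $h_q(y)=\la_q^3h(\la_qy)$, the function $\hat h$ is smooth and supported in an annulus, and $\sum_{j\in\Z}\hat h(\xi/2^j)=1$ for $\xi\ne0$.

\emph{Throughout the paper}, $u\in C_w([0,T];L^2(\T^3))$ is a weak solution of
\[
\partial_tu+\diver(u\otimes u)+\nabla P=f,\qquad \diver u=0,
\]
which satisfies \eqref{ons}, and $f\in L^{3/2}(\Omega)$ is divergence-free. The distribution $\mu=\cD_u$ is defined by
\begin{equation}\label{DR}
\partial_t\tfrac12|u|^2+\diver\big((\tfrac12|u|^2+P)u\big)=f\cdot u-\mu .
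\end{equation}
It is not assumed to have a sign. Constants in $\lesssim$ may depend on $u$, $f$, $T$, $h$, and on the parameters shown as subscripts.

In \cite{CS} one writes $u_q=\sum_ks_{qk}a_{qk}$, with atoms $|a_{qk}|\le1$ supported in blocks $Q^*_{qk}$ of boundedly many neighboring dyadic cubes of side $\ell_q$. Then $A_q(t)$ is the union of those $Q^*_{qk}$ for which $|s_{qk}(t)|>\sigma_qU_q$. We need only that $\sigma_q\to0$, and the following consequence of the definition, in which $b_q=C\sigma_qU_q$:
\begin{equation}\label{propA}
x\notin A_q(t)\ \Longrightarrow\ |u_q(\cdot,t)|\le b_q\ \text{ on the dyadic cube of side $\ell_q$ containing $x$.}
\end{equation}
If $u_q\equiv0$ we put $U_q=V_q=0$. For an integer $K\ge0$ we set
\[
A_q^K=\bigcup_{p\ge0,\ |p-q|\le K}A_p .
\]

\subsection{Eddy speeds}

We filter with the kernel
\[
k(y)=\frac{3}{4\pi}(1+|y|^2)^{-5/2},\qquad k_q(y)=\la_q^3k(\la_qy).
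\]
It has unit mass and satisfies $|\nabla k|\le3k$. The exponent is chosen so that $|y|k$ is integrable and $|y|^2k$ is not. Let $\bar u_q=k_q*u$, and define the local oscillation of a field and the subgrid energy by
\[
\omega_q[v](x)=\min_{c\in\R^3}\Big(\int k_q(x-y)|v(y)-c|^2dy\Big)^{1/2},\qquad
e_q=\tfrac12\omega_q[u]^2=\tfrac12\big(k_q*|u|^2-|\bar u_q|^2\big).
\]
Since $\mu$ may be singular in time, we need a value of this energy at every point. For a function $g$ on $\Omega$ put $g^*(x,t)=\esslimsup_{s\to t}g(x,s)$.

\begin{definition}
The eddy speed at scale $\ell_q$ is $w_q=(2e_q^*)^{1/2}$. The local exponents are
\[
\alpha_q(z)=\frac{\log w_q(z)}{\log\ell_q},\qquad a(z)=\liminf_{q\to\infty}\alpha_q(z).
\]
\end{definition}

Pointwise comparison of the kernels gives, with $d=\la_q|x-x'|$,
\begin{equation}\label{harnack}
e_q(x',t)\le\exp(3d)\,e_q(x,t),\qquad e_q(x',t)\lesssim(1+d)^5e_q(x,t),\qquad \tfrac14e_q\le e_{q+1}\le8e_q .
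\end{equation}
The same inequalities hold for $w_q^2$. In particular $|\nabla e_q|\le3\la_qe_q$ and $w_q\lesssim\la_q^{3/2}$, so $a\ge-3/2$ everywhere.

When $q$ is fixed we drop it from $\la,\ell,\bar u,e,w$, and a bar denotes convolution with $k_q$. Put $u'=u(x-y)-\bar u(x)$ and $P'=P(x-y)-\bar P(x)$, and let
\[
\cL=\cL_q=\partial_t+\bar u_q\cdot\nabla,\qquad
W^3=\int k_q(y)\big(|u'|^3+|P'|^{3/2}+|\ell f(x-y)|^{3/2}\big)dy .
\]
The identity in the next lemma is Germano's \cite{Germano}. A related identity is the starting point of \cite{DDII}.

\begin{lemma}\label{l:budget}
We have $\|u(\cdot+y)-u\|_3^3\lesssim|y|$ and $\|W\|_3^3\lesssim\ell$. Moreover,
\begin{equation}\label{budget}
\cL e=\Pi+G-\diver J-\bar\mu,
\end{equation}
where $|\Pi|\lesssim\la e^{3/2}$, $\|G\|_1\lesssim\ell^{1/3}$, and $|\Pi|+|G|+\la|J|+|\nabla J|\lesssim\la W^3$. Finally,
\begin{equation}\label{momentum}
|\nabla\bar u|\lesssim\la w,\qquad |\cL\bar u|\lesssim\la W^2,\qquad |\cL u_p|\lesssim_K\la W^2\quad\text{for }|p-q|\le K .
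\end{equation}
\end{lemma}

\begin{proof}
Write $\delta_yu=u(\cdot+y)-u$. By \eqref{ons},
$\|\delta_yu\|_3\lesssim\sum_p\min(1,\la_p|y|)\ell_p^{1/3}\lesssim|y|^{1/3}$.
The pressure has twice this regularity, by a known argument (cf.\ \cite{CDF}). Indeed, $P_p=\Gamma_p^{ij}*(u^iu^j)$, where $\Gamma^{ij}_p$ has the symbol $-\xi_i\xi_j|\xi|^{-2}\hat h(\xi/\la_p)$. As $\int\Gamma_p^{ij}=0$ and $\Gamma_p^{ij}*u^j=0$,
\[
P_p=\int\Gamma^{ij}_p(y)\,\delta_{-y}u^i\,\delta_{-y}u^j\,dy .
\]
Hence $\|P_p\|_{3/2}\lesssim\ell_p^{2/3}$ and $\|\delta_yP\|_{3/2}\lesssim|y|^{2/3}$. Since $\int|y|k_q\lesssim\ell$, the bound on $W$ follows.

With $\mathsf R=\int k_q\,u'\otimes u'\,dy$, the filtered equation is $\cL\bar u=-\diver\mathsf R-\nabla\bar P+\bar f$. Multiply it by $\bar u$ and subtract the result from the filtered form of \eqref{DR}. This gives \eqref{budget} with
\[
\Pi=-\mathsf R:\nabla\bar u,\qquad G=\int k_q\,f(x-y)\cdot u'\,dy,\qquad J=\int k_q\,(\tfrac12|u'|^2+P')\,u'\,dy .
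\]
From $\int\nabla k_q=0$ and $|\nabla k_q|\le3\la k_q$ we get $|\nabla\bar u|\lesssim\la e^{1/2}$, $|\nabla\mathsf R|+|\nabla\bar P|\lesssim\la W^2$ and $|\nabla J|\lesssim\la W^3$. The first bound in \eqref{momentum} holds at every point, because $\nabla\bar u$ is continuous. For a block, incompressibility gives
\[
\cL u_p=f_p-\int\big[(u'\cdot\nabla h_p(y))\,u'+P'\,\nabla h_p(y)\big]dy,
\]
and $|h_p|+\ell|\nabla h_p|\lesssim_Kk_q$. The remaining bounds follow from H\"older's inequality.
\end{proof}

By \eqref{budget}, $\Pi\to\mu$ in distributions as $q\to\infty$, so $\mu$ is a finite measure. Let $m=k_q*|\mu|$, that is, $\int g\,dm=\int k_q*g\,d|\mu|$. This measure has the form $dx\otimes m_x(dt)$, where $m_x$ is obtained by integrating $|\mu|$ in space against the periodized kernel centered at $x$. Lemma~\ref{l:budget} comes from testing the equations with this smooth kernel, so its identities hold for each fixed $x$ as identities in time. Thus $e(x,\cdot)$ has essentially bounded variation. Its one-sided limits $e^\pm$ satisfy $w^2=2\max(e^+,e^-)$, and $w^2=2e$ almost everywhere. We also record that
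\begin{equation}\label{esize}
\ell_q^{-2/3}\|e_q\|_{3/2}+|\cL_qe_q|(\Omega)\lesssim1 .
\end{equation}

\subsection{The renormalized budget}

Call a function $\gamma$ on $\Omega$ \emph{admissible} if it is bounded, is $C^1$ in $x$ with bounded gradient, and $\cL\gamma$ is a finite measure. Then $\gamma(x,\cdot)$ has one-sided limits $\gamma^\pm$ at all times, for almost every $x$. For a continuous function $F$ of two variables put
\[
\widehat F=\int_0^1F\big(re^++(1-r)e^-,\,r\gamma^++(1-r)\gamma^-\big)\,dr .
\]
This equals $F(e,\gamma)$ almost everywhere.

\begin{lemma}\label{l:test}
Let $\gamma$ be admissible, with values in a compact interval $I$. Let $Z\in C^2([0,\infty)\times I)$ satisfy $Z(0,\cdot)=0$, and suppose that $\theta=\partial_eZ$ takes values in $[0,1]$. Then
\[
\int\widehat\theta\,dm\lesssim\int_\Omega\big(\la w^3\theta(e,\gamma)+W^3|\nabla(\theta(e,\gamma))|\big)dx\,dt+\int|\widehat{\partial_\gamma Z}|\,d|\cL\gamma|+o(1),
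\]
where $o(1)\to0$ as $q\to\infty$, uniformly in $\gamma$ and $Z$.
\end{lemma}

\begin{proof}
We apply Vol'pert's chain rule \cite[Theorem 3.96]{AFP} in time for fixed $x$, and the ordinary chain rule in space. They give
$\cL(Z(e,\gamma))=\widehat\theta\,\cL e+\widehat{\partial_\gamma Z}\,\cL\gamma$.
Let $\varphi\in C_c^\infty(\Omega)$ with $|\varphi|\le1$. By \eqref{budget},
\[
\int\varphi\widehat\theta\,d\bar\mu=\int_\Omega\varphi\,(\theta\Pi+J\cdot\nabla\theta)+\int\varphi\,\widehat{\partial_\gamma Z}\,d\cL\gamma+\int_\Omega(\varphi\theta G+\theta J\cdot\nabla\varphi+Z\cL\varphi).
\]
Since $0\le Z\le e$ and $\|\bar u\|_3\lesssim1$, the last integral is $O_\varphi(\ell^{1/3})$. The left side equals
\[
\int k_q*(\varphi\widehat\theta)\,d\mu=\int(k_q*\widehat\theta)\,\varphi\,d\mu+O_\varphi(\ell)\ge\int\widehat\theta\,dm-\big|\varphi\mu-|\mu|\big|(\Omega)-O_\varphi(\ell).
\]
The total variation on the right can be made arbitrarily small by the choice of $\varphi$, independently of $q$, $\gamma$ and $Z$.
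\end{proof}

The current $J$ is not small at the critical regularity. We control its contribution by making $\theta$ depend slowly on $\log e$.

\begin{lemma}\label{l:threshold}
Let $\gamma\ge0$ be admissible with $|\nabla\gamma|\le3\la\gamma$, and let $s>0$ be a constant. For $M\ge100$,
\begin{align}
|\mu|\{w^2\le\gamma^*\}&\lesssim\frac1{\log M}+M^3\Big(\la\|\min(w,\sqrt\gamma)\|_3^3+|\cL\gamma|(\Omega)\Big)+o(1),\label{lower}\\
|\mu|\{w\ge s\}&\lesssim\frac1{\log M}+\la\int_{\{w\ge s/M\}}w^3\,dx\,dt+o(1),\label{upper}
\end{align}
where $o(1)$ is independent of $\gamma$, $s$ and $M$.
\end{lemma}

\begin{proof}
After adding a constant, which we later send to zero, we may assume $\inf\gamma>0$. Choose a smooth $\vartheta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\exp6]$ and to $0$ on $[M^2,\infty)$, with $|r\vartheta'(r)|\lesssim1/\log M$. Take $Z=\gamma\int_0^{e/\gamma}\vartheta$. Then $\theta=\vartheta(e/\gamma)$, and
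\[
|\partial_\gamma Z|\le M^2,\qquad |\nabla\theta|\lesssim\frac{\la}{\log M},\qquad w^3\theta\lesssim M^3\min(w,\sqrt\gamma)^3\quad\text{a.e.}
\]
So Lemma~\ref{l:test} bounds $\int k_q*\widehat\theta\,d|\mu|$ by the right side of \eqref{lower}. Suppose that $w^2\le\gamma^*$ at $(x,t)$. Then $2e^\pm\le\exp(6)\max(\gamma^+,\gamma^-)$ at $(x',t)$ for almost every $x'\in B(x,\ell)$. At such points the integrand defining $\widehat\theta$ equals $1$ for at least half of the values of $r$. Hence $k_q*\widehat\theta(x,t)\gtrsim1$, which proves \eqref{lower}.

For \eqref{upper} take $\gamma=s^2$, and let $\vartheta$ vanish on $[0,M^{-2}]$ and equal $1$ on $[\exp(-6),\infty)$. Now $\cL\gamma=0$, and $w(x,t)\ge s$ again gives $\widehat\theta\ge1/2$ on $B(x,\ell)\times\{t\}$.
\end{proof}

\begin{corollary}\label{c:density}
For every $\eta>0$ there are $N$ and $q_0$ with the following property. Let $q\ge q_0$, $0\le j\le q$ and $q'\in\{j,q\}$. Suppose that $g\ge0$ is bounded and that
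\[
\ell_q^{-2/3}\|g\|_{3/2}+|\cL_{q'}g|(\Omega)\le\Lambda
\]
for some $\Lambda>0$. Then $|\mu|\{(k_j*g)^*\ge N\Lambda w_q^2\}\le\eta$.
\end{corollary}

\begin{proof}
We have
\begin{equation}\label{comm}
\cL_q(k_j*g)=k_j*\cL_{q'}g+\int\nabla k_j(y)\cdot\big(\bar u_q(x)-\bar u_{q'}(x-y)\big)g(x-y)\,dy .
\end{equation}
The velocity difference has $L^3$ norm $\lesssim\ell_j^{1/3}+|y|^{1/3}$. So the last term has $L^1$ norm $\lesssim\ell_j^{-2/3}\|g\|_{3/2}\le\Lambda$. For $\gamma=k_j*g/(N\Lambda)$, the right side of \eqref{lower} is therefore
$\lesssim1/\log M+M^3(N^{-3/2}+N^{-1})+o(1)$. Choose $M$, then $N$ and $q_0$.
\end{proof}

The set $\{w_q=0\}$ does not depend on $q$, by \eqref{harnack}. The case $g=0$ shows that it is $|\mu|$-null. Constant thresholds give the following bounds on the local exponents.

\begin{lemma}\label{l:exp}
\textup{(i)} If $\beta>(D-2)/3$, then $|\mu|\{\alpha_q\ge\beta\}\to0$.

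\textup{(ii)} If $\|u_q\|_r^r\lesssim\ell_q^{1+(r-3)\alpha}$ for some $3<r<\infty$, and $\beta<\alpha$, then $|\mu|\{\alpha_q\le\beta\}\to0$.
\end{lemma}

\begin{proof}
We have $\|\omega_q[u_p]\|_r\le\|u_p\|_r$ for $r\ge2$, and
\[
\|\omega_q[u_p]\|_3^3\le\int k_q(y)\|\delta_yu_p\|_3^3\,dy\lesssim\ell_p\int k_q(y)\min(1,\la_p|y|)^3dy\lesssim2^{-|p-q|}\ell_q .
\]
Since $\omega_q$ is a seminorm, $w\le\sum_{|p-q|\le K}\omega_q[u_p]+\omega'$ almost everywhere, with $\la\|\omega'\|_3^3\lesssim2^{-K}$. Put $s=\ell^\beta$, and fix $K$ and $M$.

(i) By \eqref{defD} and \eqref{ons}, $\|u_p\|_2^2\lesssim V_p^{1/3}\ell_p^{2/3}=o(\ell_p^{1-\beta})$. For $|p-q|\le K$ this gives
$\|\min(\omega_q[u_p],s)\|_3^3\le s\|u_p\|_2^2=o(\ell)$.
Hence $\limsup_q\la\|\min(w,s)\|_3^3\lesssim2^{-K}$. Apply \eqref{lower} with $\gamma=s^2$, and let $q$, $K$, $M$ tend to infinity in this order.

(ii) Let $s'=s/(M(4K+2))$. On $\{w\ge s/M\}$ we have
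$w\le2\omega'+2\sum_{|p-q|\le K}(\omega_q[u_p]-s')_+$.
Also $\|(\omega_q[u_p]-s')_+\|_3^3\le(s')^{3-r}\|u_p\|_r^r=o(\ell)$. We conclude in the same way from \eqref{upper}.
\end{proof}

\section{Passive regions}

We now describe the field near a point that misses the active regions of many consecutive generations.

\begin{definition}
For $q\ge K$, the passive region $\cP_q^K$ is the set of $(x,t)\in\Omega$ such that, for every $p$ with $|p-q|\le K$, we have $|u_p(\cdot,t)|\le b_p$ on some closed dyadic cube of side $\ell_p$ which meets $\overline B(x,\ell_q)$.
\end{definition}

The blocks $u_p$ are continuous, so $\cP_q^K$ is closed in $\Omega$. It decreases with $K$, and by \eqref{propA},
\begin{equation}\label{core}
(x,t)\notin\cP_q^K\ \Longrightarrow\ \overline B(x,\ell_q)\subset A_q^K(t).
\end{equation}

Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The energy of $u_p$ below its threshold is measured by $g_p=|u_p|^2\chi(|u_p|/b_p)$, with $g_p=0$ if $u_p\equiv0$. By the definition of $U_p$,
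\[
\int_{\{|u_p|\le2b_p\}}|u_p|^3\le2b_p\|u_p\|_2^2\lesssim\sigma_p\|u_p\|_3^3\lesssim\sigma_p\ell_p .
\]
For $|p-q|\le K$, \eqref{momentum} gives $|\cL_qg_p|\lesssim_K\la W^2|u_p|\mathbf 1_{\{|u_p|\le2b_p\}}$. Hence, by H\"older's inequality,
\begin{equation}\label{gsize}
\ell_q^{-2/3}\|g_p\|_{3/2}+\|\cL_qg_p\|_1\lesssim_K\sigma_p^{2/3}+\sigma_p^{1/3}\to0\qquad\text{as }q\to\infty,\ |p-q|\le K .
\end{equation}

\begin{lemma}\label{l:passive}
There is an absolute constant $c_0\in(0,1)$ with the following property. For every $N\ge1$ there is an integer $i\ge0$, and then for every integer $n\ge0$ there are $K\ge i$ and $\delta>0$, such that if $z\in\cP_q^K$ satisfies
\begin{equation}\label{hyp}
w_{q-i}(z)^2\le N2^{2i/3}w_q(z)^2,\qquad k_q*g_p(z)\le\delta w_q(z)^2\quad\text{for }|p-q|\le K,
\end{equation}
then $(k_q*e_{q+n})^*(z)\ge c_0w_q(z)^2$.
\end{lemma}

The conclusion says that a fixed share of the energy near $z$ lies at frequencies beyond $\la_{q+n}$. It is essential that $c_0$ does not depend on $n$.

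\begin{proof}
Put $R=2^i$ and $r=2^{-n}$. The constants $c_0$ and $i$ will be chosen at the end. Suppose that the statement fails for every $K$ with $\delta=1/K$, for some $q$ and $z=(x,t)$ depending on $K$. Then $w=w_q(z)>0$. Let $C_p\subset\R^3$ be lifts, meeting $\overline B(x,\ell_q)$, of the cubes in the definition of $\cP_q^K$. By the definition of the starred quantities and the continuity of the blocks, there is a time $s$ near $t$ at which
\begin{gather*}
\tfrac12w^2\le2e_q(x,s)\le2w^2,\qquad e_{q-i}(x,s)\le NR^{2/3}w^2,\qquad k_q*e_{q+n}(x,s)\le c_0w^2,\\
\int_{C_p}k_q(x-y)|u_p(y,s)|^2dy\le\frac{2w^2}{K}\qquad\text{for }|p-q|\le K .
\end{gather*}
The fields $v_K(y)=(u(x+\ell_qy,s)-\bar u_q(x,s))/w$ satisfy $\int kv_K=0$ and $\frac12\le\int k|v_K|^2\le2$. Along a subsequence they converge weakly in $L^2(k\,dy)$ to a field $v$ with $\int kv=0$.

Let $\phi$ be a Schwartz function or a dilate of $k$. Then $|\phi(y-\cdot)|+|\nabla\phi(y-\cdot)|\le Ck$, locally uniformly in $y$. It follows that $\phi*v_K\to\phi*v$ locally uniformly.

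We claim that $v=0$. For $j\in\Z$ and $K\ge|j|$ we have $h_j*v_K=u_{q+j}(x+\ell_q\,\cdot,s)/w$. The rescaled cubes $(C_{q+j}-x)/\ell_q$ have side $2^{-j}$ and meet the closed unit ball, so they converge along a subsequence. On the limiting cube $h_j*v$ vanishes. Since $h_j*v$ has compact spectrum, it is real analytic, and so it vanishes identically. This holds for every $j\in\Z$. Therefore $\hat v$ is supported at the origin, and $v$ is a polynomial. The only polynomials in $L^2(k\,dy)$ are the constants, and $\int kv=0$ proves the claim.

Write $k^\rho(y)=\rho^{-3}k(y/\rho)$. With an absolute constant,
\[
k(y')\lesssim\int_{|y|\le R+1}k(y)\,k^r(y-y')\,dy+R^{-2}k^R(y').
\]
Here the first term covers $|y'|\le R$, and the second covers $|y'|>R$. We integrate this inequality against $|v_K(y')|^2$. For $\rho=r$ and $\rho=R$, the function $k^\rho*|v_K|^2$ is the sum of $|k^\rho*v_K|^2$, which tends to zero locally uniformly, and the rescaled $2e_{q+n}/w^2$ or $2e_{q-i}/w^2$, respectively. Hence
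\[
\tfrac12\le\limsup_K\int k|v_K|^2\le C\big(c_0+NR^{-4/3}\big)
\]
with $C\ge1$ absolute. This is a contradiction if $c_0=1/(8C)$ and $NR^{-4/3}\le c_0$.
\end{proof}

\begin{corollary}\label{c:passive}
We have $\displaystyle\lim_{K\to\infty}\limsup_{q\to\infty}\la_q\int_{\cP_q^K}w_q^3\,dx\,dt=0$.
\end{corollary}

\begin{proof}
Fix $N$ and $n$, and take $i$, $K$, $\delta$ from Lemma~\ref{l:passive}. Up to a Lebesgue null set, $\cP_q^K$ is covered by the sets $\{w_q^2\le\gamma\}$, where $\gamma$ is one of
\[
N^{-1}2^{-2i/3}w_{q-i}^2,\qquad \delta^{-1}k_q*g_p\ \ (|p-q|\le K),\qquad c_0^{-1}k_q*e_{q+n}.
\]
The integral of $\la w^3$ over such a set is at most $\la\|\gamma\|_{3/2}^{3/2}$. By \eqref{esize} and \eqref{gsize}, these quantities are $O(N^{-3/2})$, $o(1)$ and $O(2^{-n})$, respectively.
\end{proof}

\section{Accumulation of the dissipation}

\subsection{Counting active generations}

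Let
\[
\rho_Q^K(z)=\frac1Q\,\#\{0\le q<Q:\ z\in A_q^K\}
\]
be the proportion of the first $Q$ generations in which $z$ is active, up to a shift by $K$.

\begin{theorem}\label{t:main}
Let $u$ be a weak solution of the Euler equations satisfying \eqref{ons}. For every $\eta>0$ there is $K$ such that, for all sufficiently large $Q$,
\[
|\cD_u|\big\{z:\ \rho_Q^K(z)<3\alpha_Q(z)-\eta\big\}\le\eta .
\]
\end{theorem}

For the Kolmogorov exponent $1/3$ the proportion is therefore close to one.

\begin{proof}
We apply Corollary~\ref{c:density} and \eqref{esize} twice. First we work at scale $\ell_{q+n}$, with $j=q$ and $g=e_{q+n}$. Then we work at scale $\ell_q$, with $j=q'=q-i$ and $g=2^{-2i/3}e_{q-i}$, noting that $e_j\lesssim k_j*e_j$ by \eqref{harnack}. We obtain $N\ge1$ and $q_0$ such that, for all $q\ge q_0$, $n\ge0$ and $0\le i\le q$, each of the inequalities
\begin{align}
(k_q*e_{q+n})^*&\le Nw_{q+n}^2,\label{one}\\
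w_{q-i}^2&\le N2^{2i/3}w_q^2\label{two}
\end{align}
holds outside a set of $|\mu|$-measure at most $\eta$.

Fix $n\ge\eta^{-1}\log_2(N/c_0)$, and take $i$, $K$, $\delta$ from Lemma~\ref{l:passive}. By \eqref{gsize} and Corollary~\ref{c:density}, the second condition in \eqref{hyp} fails on a set whose $|\mu|$-measure tends to zero with $q$. So for all large $q$ there is a set $F_q$ with $|\mu|(F_q)\le4\eta$, outside which we have \eqref{hyp}, \eqref{one}, and \eqref{two} with $(q,i)$ replaced by $(q+n,n)$. For the finitely many remaining $q$ put $F_q=\Omega$.

Consider a point where $w_0>0$, and let $d_q=\log_2(w_q/w_{q+n})$. There are three bounds on this quantity.
\begin{itemize}
\item[-] Always $d_q\le n$, by \eqref{harnack}.
\item[-] Outside $F_q$ we have $d_q\le n/3+\frac12\log_2N$, by \eqref{two}.
\item[-] Outside $F_q\cup A_q^K$ the point lies in $\cP_q^K$, by \eqref{core}. Lemma~\ref{l:passive} and \eqref{one} give $c_0w_q^2\le Nw_{q+n}^2$, so that $d_q\le\frac12\log_2(N/c_0)$.
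\end{itemize}
By the choice of $n$ they combine to
\[
d_q/n\le\tfrac13\mathbf 1_{A_q^K}+\eta+\mathbf 1_{F_q}.
\]
On the other hand, by \eqref{harnack},
\[
\sum_{q<Q}d_q=\sum_{j<n}\log_2\frac{w_j}{w_{Q+j}}\ge n\,(Q\alpha_Q+\log_2w_0)-2n^2 .
\]
Therefore
\[
\alpha_Q\le\tfrac13\rho_Q^K+\eta+\frac1Q\sum_{q<Q}\mathbf 1_{F_q}+\frac{2n-\log_2w_0}{Q}.
\]
For large $Q$ the third term has $|\mu|$-integral at most $5\eta$, so it exceeds $\sqrt\eta$ on a set of measure at most $5\sqrt\eta$. The last term tends to zero $|\mu|$-almost everywhere. Since $\eta$ was arbitrary, the theorem follows.
\end{proof}

\begin{corollary}\label{c:A}
We have $a(z)\le0$ for $|\cD_u|$-almost every $z\notin A$. Suppose in addition that, for some $\alpha\in(0,1)$, either $u\in L^\infty(0,T;C^\alpha)$, or $\av{|u_q|^r}\lesssim\ell_q^{1+(r-3)\alpha}$ for some $3<r<\infty$. Then
\[
|\cD_u|(\Omega\setminus A)=0,
\]
and Theorem~\ref{t:main} holds with the constant $\alpha$ in place of $\alpha_Q(z)$.
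\end{corollary}

\begin{proof}
A point outside $A$ lies in finitely many $A_q$, so $\rho_Q^K\to0$ there for every $K$. By Theorem~\ref{t:main}, $|\mu|(\{\alpha_Q>\beta\}\setminus A)\to0$ for every $\beta>0$. This gives the first assertion.

Under either additional hypothesis, $|\mu|\{\alpha_Q\le\beta\}\to0$ for all $\beta<\alpha$. In the first case this holds because $w_Q\lesssim_\alpha\ell_Q^\alpha$, and in the second it is Lemma~\ref{l:exp}(ii). Both remaining assertions follow.
\end{proof}

\subsection{Active regions along trajectories}

At points with $a\le0$, the eddies of generation $q$ may have disappeared by the time their energy is dissipated. The next theorem shows that for every solution such a delay is a small fraction of a turnover. The field $\bar u_q$ is continuous, and Lipschitz and divergence-free in $x$, so it has a volume preserving flow. Along a trajectory $X$ of this flow, we call $\la_q|\int_t^sw_q(X(r),r)\,dr|$ the number of turnovers between the times $t$ and $s$.

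\begin{theorem}\label{t:traj}
Let $u$ be a weak solution of the Euler equations satisfying \eqref{ons}, and let $\kappa,\eta\in(0,1)$. There is $K$ such that, for all large $q$ and all $z$ outside a set of $|\cD_u|$-measure at most $\eta$, the trajectory of $\bar u_q$ through $z$ meets $A_q^K$ within $\kappa$ turnovers, forward or backward in time.
\end{theorem}

\begin{proof}
Write $\cP=\cP_q^K$. Let $\tau(z)\in[0,\infty]$ be the infimum of the number of turnovers needed to reach the open set $\Omega\setminus\cP$ along the trajectory through $z$. Put $\psi=\min(1,5\tau/\kappa)$. This function is upper semicontinuous and Lipschitz along trajectories, and
\[
0\le\psi\le\mathbf 1_{\cP},\qquad |\cL\psi|\le5\kappa^{-1}\la w\mathbf 1_{\cP}.
\]
Let $\Psi=\tilde k*\psi$, where $\tilde k(y)=\la^3\exp(-\la|y|)$. Then $\Psi$ is continuous on $\Omega$, as one sees in Lagrangian coordinates, and $|\nabla\Psi|\le\la\Psi$. We compute $\cL\Psi$ as in \eqref{comm}, and use $|\nabla\bar u|\lesssim\la w$ and the second inequality in \eqref{harnack}. This gives
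\[
\la w^3\Psi+w^2|\cL\Psi|\lesssim_\kappa\la\int\tilde k(y)(1+\la|y|)^9\,(w^3\mathbf 1_{\cP})(x-y)\,dy .
\]
Let $c_1>0$ be an absolute constant, fixed below. Take a smooth $0\le\vartheta\le1$ that vanishes on $[0,c_1/M]$, equals $1$ on $[c_1,\infty)$, and satisfies $|r\vartheta'(r)|\lesssim1/\log M$. Lemma~\ref{l:test} with $\gamma=\vartheta(\Psi)$ and $Z=e\gamma$ yields
\begin{equation}\label{cap}
\int k_q*\gamma\,d|\mu|\lesssim\frac1{\log M}+C_{M,\kappa}\,\la\int_{\cP}w^3\,dx\,dt+o(1).
\end{equation}
By Corollary~\ref{c:passive}, the right side is as small as we wish if $M$, $K$ and $q$ are chosen large, in this order.

Suppose now that the trajectory $X$ through $z=(x,t)$ does not meet $A_q^K$ within $\kappa$ turnovers. We claim that $\psi(x',t)=1$ for $|x'-x|\le c\ell$, with a small absolute constant $c$. If not, the trajectory $X'$ through $(x',t)$ lies outside $\cP$ at a time $s$ less than $\kappa/5$ turnovers away. As long as $|X-X'|\le\ell$, we have
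\[
|\dot X-\dot X'|\lesssim\la w(X'(r),r)\,|X-X'| .
\]
By Gr\"onwall's inequality, $|X-X'|\le\ell$ persists up to the time $s$ if $c$ is small. Then $X(s)\in A_q^K(s)$ by \eqref{core}. By \eqref{harnack}, $X$ makes at most $\exp(3/2)\kappa/5<\kappa$ turnovers between $t$ and $s$. This contradiction proves the claim.

It follows that $\Psi(\cdot,t)\ge c_1$ on $B(x,\ell)$ for an absolute constant $c_1$. Hence $k_q*\gamma(z)\gtrsim1$, and \eqref{cap} completes the proof.
\end{proof}

\section{Dimension of the dissipation}

\subsection{Persistence of eddies}

A bound on almost every time slice says nothing about a measure that is singular in time. To cover in space-time, we show that an eddy either persists for some time or uses a definite part of the energy budget. Set
\[
\nu=\la W^3\,dx\,dt+m=dx\otimes\nu_x,\qquad S_q=1+w_q+|\bar u_q| .
\]
By Lemma~\ref{l:budget}, $\nu(\Omega)\lesssim1$ uniformly in $q$.

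\begin{lemma}\label{l:persist}
If $z=(x,t)$ and $\ell<t<T-\ell$, then
\[
\nu\big(B(x,\ell)\times[t-\ell,t+\ell]\big)\gtrsim\ell^3\,w_q(z)^3/S_q(z).
\]
\end{lemma}

\begin{proof}
By \eqref{harnack} and \eqref{momentum}, $w_q$ and $S_q$ vary by bounded factors on $B(x,\ell)\times\{t\}$. So it suffices to show that $\nu_x([t-\ell,t+\ell])\gtrsim w^3/S$, where now $w=w_q(z)>0$ and $S=S_q(z)$ are numbers. Assume that $e^+(z)=w^2/2$. The case $e^-(z)=w^2/2$ is symmetric.

Let $(t,t_1)$ be the longest interval of length at most $c\ell/S$ on which $w^2/4\le e(x,\cdot)\le w^2$ almost everywhere and $|\bar u(x,\cdot)|\le2S$. On it, $|\bar u\cdot\nabla e|\lesssim\la Sw^2$ and $|\bar u\cdot\nabla\bar u|\lesssim\la S^2$. We fix $c\in(0,1)$ so that the integrals of these two terms over the interval are at most $w^2/8$ and $S/2$. There are three cases.

If $t_1=t+c\ell/S$, then $\int_t^{t_1}\la W^3\gtrsim w^3/S$, because $W^2\ge2e$.

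If $|\bar u(x,t_1)|=2S$, then \eqref{momentum} gives
\[
S\lesssim\int_t^{t_1}\la W^2\le S^{-1/3}\Big(\int_t^{t_1}\la W^3\Big)^{2/3}.
\]
So $\nu_x((t,t_1))\gtrsim S^2\ge w^3/S$.

Otherwise $e^+(x,t_1)\notin(w^2/4,w^2)$, and the variation of $e(x,\cdot)$ on $(t,t_1]$ is at least $w^2/4$. By \eqref{budget}, $\nu_x((t,t_1])\gtrsim w^2\ge w^3/S$.
\end{proof}

\subsection{The dimension bound}

A negative upper bound on a dimension will mean that the set is empty. The second estimate in the next lemma is the usual covering bound of multifractal analysis (cf.\ \cite{Eyink,CS}). The first uses the equations, through Lemma~\ref{l:persist}.

\begin{lemma}\label{l:dim}
For $\beta\in\R$, the set $E_\beta=\{z:a(z)\le\beta\}$ satisfies
\[
\dimH E_\beta\le3+\max(3\beta,2\beta),\qquad \dimH E_\beta(t)\le2+3\beta\quad\text{for a.e. }t.
\]
\end{lemma}

\begin{proof}
The set is empty for $\beta<-3/2$, so assume that $\beta\ge-3/2$. Fix $\delta>0$ and $z\in E_\beta$, and write $a=a(z)$. Then $w_q(z)\lesssim_{z,\delta}\ell_q^{a-\delta}$ for all $q$, and $w_q(z)\ge\ell_q^{a+\delta}$ for infinitely many $q$. From $k_{q+1}\le8k_q$ and continuity we get $|\bar u_{q+1}-\bar u_q|\lesssim w_q$ everywhere. Summing over the scales,
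$S_q(z)\lesssim_{z,\delta}\ell_q^{\min(a,0)-\delta}$.
Since $3a-\min(a,0)=\max(3a,2a)$ increases with $a$, the point $z$ belongs to infinitely many of the sets
\[
Y_q=\{\ell_q<t<T-\ell_q,\ \ w_q^3/S_q\ge\ell_q^{\,b}\},\qquad b=\max(3\beta,2\beta)+5\delta .
\]
By Lemma~\ref{l:persist}, a $4\ell_q$-separated subset of $Y_q$ has $\lesssim\ell_q^{-3-b}$ points. So $Y_q$ is covered by that many balls of radius $4\ell_q$, and $\dimH(\limsup_q Y_q)\le3+b$. Letting $\delta\to0$ gives the first estimate.

By \eqref{harnack}, the set $\{x:w_q(x,t)\ge\ell_q^{\beta+\delta}\}$ is covered by at most
\[
N_q(t)=C\ell_q^{-3-3\beta-3\delta}\int_{\T^3}w_q(x,t)^3\,dx
\]
balls of radius $2\ell_q$. As $\|w_q\|_3^3\lesssim\ell_q$, the series $\sum_q\ell_q^{2+3\beta+4\delta}N_q(t)$ converges for almost every $t$. Each point of $E_\beta(t)$ lies in infinitely many of these sets, and the second estimate follows.
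\end{proof}

\begin{theorem}\label{t:dim}
Let $u$ be a weak solution of the Euler equations satisfying \eqref{ons}. There is a Borel set $\Sigma\subset\Omega$ with $|\cD_u|(\Omega\setminus\Sigma)=0$ such that
\[
\dimH\Sigma\le\max\Big\{D+1,\frac{2D+5}{3}\Big\},\qquad \dimH(\Sigma\setminus A)\le3,\qquad \dimH\Sigma(t)\le D\ \text{ for a.e. }t.
\]
\end{theorem}

In particular, $\cD_u$ is singular with respect to Lebesgue measure if $D<3$. It is carried by a null set of times if $D<0$, and it vanishes if $D<-5/2$. It is carried by $A$ whenever $|\cD_u|$ charges no set of dimension at most three.

\begin{proof}
Let $\beta=(D-2)/3$. By Lemma~\ref{l:exp}(i) and Fatou's lemma, $a\le\beta$ holds $|\mu|$-almost everywhere. If $D=-\infty$, this means that $\mu=0$ and we take $\Sigma=\emptyset$. Otherwise Corollary~\ref{c:A} shows that $\mu$ is carried by $\Sigma=E_\beta\cap(A\cup E_0)$. Apply Lemma~\ref{l:dim} to $E_\beta$ and to $E_0$, and note that $2+3\beta=D$ and $3+2\beta=(2D+5)/3$.
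\end{proof}

\subsection{Remarks on optimality}\label{s:rem}

Both exponents in Theorem~\ref{t:dim} agree with the following heuristic count in the $\beta$-model. With $\beta=(D-2)/3$, an eddy of size $\ell$ has speed $\ell^\beta$, energy $\ell^{3+2\beta}$ and lifetime $\ell^{1-\beta}$. So about $\ell^{-3-2\beta}$ eddies are needed to pass a unit of energy through that scale. If $D\ge2$, the history of each eddy is covered by $\ell^{-\beta}$ space-time balls of radius $\ell$, which gives the dimension $D+1$. If $D<2$, each eddy still needs one ball, which gives $(2D+5)/3$.

The exceptional set reflects the fact that $A(t)$ is determined by the field at the single time $t$. Suppose that a solution satisfying \eqref{ons} has $u(t_0)=0$ for some $t_0\in(0,T)$, and that its energy jumps at $t_0$. Then $\cD_u$ charges the three-dimensional set $\T^3\times\{t_0\}$, while $A(t_0)$ is empty. To remove $\Sigma\setminus A$ from Theorem~\ref{t:dim}, one would therefore have to exclude such an instantaneous loss of energy in the critical class. We see no mechanism that would exclude it, but we have no example. Onsager-critical dissipative flows driven by rough forces are constructed in \cite{CP}.

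\end{document}
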